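\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{bm}
\usepackage{booktabs}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}
\usepackage{hyperref}

\newcommand{\OSingle}{\textnormal{\textsc{Opt-Single}}}
\newcommand{\ODetMenu}{\textnormal{\textsc{Opt-DetMenu}}}
\newcommand{\OLinear}{\textnormal{\textsc{Opt-Linear}}}
\newcommand{\ORndMenuLinear}{\textnormal{\textsc{Opt-RndMenuLinear}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Power of Menus in Contract Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the gap between menus of contracts and single contracts in principal-agent problems with hidden types and hidden actions. For $n$ actions and $T$ types, Guruganesh, Schneider, Wang and Zhao (2023) proved that this gap can be $\Omega(\max(n,\log T))$, using a separate instance for each parameter. We derive both of their bounds from one instance with four outcomes, by an elementary argument of about a page. The instance in fact has a gap of $\Omega(n\log T)$, which matches the known upper bound for uniform priors. We also give a short proof of their $\Omega(T)$ gap for menus of randomized linear contracts.
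\end{abstract}

\section{Introduction}

In a principal-agent problem, a \emph{principal} pays an \emph{agent} to take a costly action on her behalf. She sees only the random outcome of that action, so her \emph{contract} must tie the payment to the outcome. The agent may also have a private \emph{type}, which determines how his actions translate into outcomes. The principal can then either offer one contract to everybody or let the agent choose from a \emph{menu} of contracts.

How much does she lose by offering only one? \citet{gsw21} posed this question. For $n$ actions and $T$ equally likely types, they placed the worst-case ratio between $2$ and $O(n\log T)$. \citet{gswz23} showed that the ratio is unbounded in each parameter: it can be $\Omega(n)$ with three types, and $\Omega(\log T)$ with two non-null actions. Their proof uses two unrelated instances and seven lemmas. Each instance needs an extra type of overwhelming probability to suppress payments on the null outcome, and the second instance has $T$ outcomes.

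\subsection{Our results}

We replace both instances by one, whose analysis needs a single short lemma. Write $H_K=1+\frac12+\dots+\frac1K$.

\begin{theorem}[Restatement of Theorem~\ref{thm:main}]\label{thm:intro-main}
For all $n,T\ge2$, there is a principal-agent problem with $T$ equally likely types, $n$ non-null actions and four outcomes in which a menu of two contracts earns at least $(n-1)H_{\lfloor T/2\rfloor}/12$ times the profit of every single contract.
\end{theorem}

Setting $T=3$ gives the $\Omega(n)$ gap of \citet[Theorem 3.1]{gswz23}, and setting $n=2$ gives their $\Omega(\log T)$ gap (Theorem 3.2 there). In general the gap is $\Omega(n\log T)$. This matches the upper bound of \citet{gsw21} and so answers their question up to a constant factor. For non-uniform priors the same proof gives $\Omega(nT)$, which is again tight (Corollary~\ref{cor:nonuniform}). To our knowledge, both product bounds are new.

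Two observations make the proof short. First, the types come in pairs, and whatever a contract gains over a linear contract on one member of a pair, it loses on the other. The cancellation holds pair by pair, so many pairs can share the same four outcomes. Second, our lemma uses only one incentive constraint per type, namely that he does not prefer the next cheaper action. A payment on the null outcome only makes this constraint harder to meet, so there is no need to suppress such payments.

Independently of the main theorem, we also shorten the proof of the other separation in \citet[Theorem 1.3]{gswz23}.

\begin{theorem}[Restatement of Theorem~\ref{thm:rlc}]
For every $T$, there is a principal-agent problem with $T$ types and $2T$ non-null actions in which a menu of randomized linear contracts earns at least $T/8$ times the profit of every linear contract.
\end{theorem}

\subsection{Related work}

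The hidden-action model goes back to \citet{h79} and \citet{gh83}. See \citet{dft24} for a survey of its algorithmic study.

The closest work is \citet{gswz23}, and the design of our pairs comes from their $\Omega(n)$ instance. There too, one type produces a worthless outcome with probability proportional to his cost, a second type produces it regardless of effort, and the menu diverts the second type by handing him his whole reward. Our contributions are the analysis and the use of many pairs at once. The nested two-point lotteries in Section~\ref{sec:rlc} are also theirs.

Exponentially growing costs with linearly growing welfare were used by \citet{drt19} to defeat linear contracts. \citet{gsw21} extended that gap to $\Omega(n\log T)$ with types, and obtained other separations by reducing to it. Our Lemma~\ref{lem:ladder} is a version of their bound, which we prove from scratch. For general priors, \citet{cmg21} showed that linear contracts can lose a factor $\Omega(T)$.

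\citet{cclxz24} proved an $\Omega(n)$ gap between menus and single contracts in the more restricted model where the type only scales the costs. Their instance has $\Theta(n)$ types, so it yields neither the bound for three types nor the bound for two actions. Menus of randomized contracts were introduced by \citet{cmg22}.

\section{Preliminaries}\label{sec:prelims}

We use the model of \citet{gswz23}. The agent's type $t$ is drawn from a known prior on $T$ types. Action $i$ costs $c_i\ge0$, the same for all types. When type $t$ plays it, outcome $j$ occurs with probability $F^{(t)}_{i,j}$, and the principal receives the reward $r_j\ge0$. The \emph{welfare} of an action is its expected reward minus its cost. Besides the $n$ non-null actions there is a \emph{null action}, which costs nothing and always produces the \emph{null outcome} $0$, with $r_0=0$.

\paragraph{Single contracts}
A contract $\bm{x}$ specifies a payment $x_j\ge0$ for every outcome $j$, including the null outcome. Type $t$ plays an action that maximizes his \emph{utility} $\sum_jF^{(t)}_{i,j}x_j-c_i$, breaking ties in the principal's favor. Her \emph{profit} is the expected reward minus the expected payment. $\OSingle$ is the largest profit of a single contract, averaged over the prior.

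\paragraph{Menus of deterministic contracts}
A menu assigns a contract to each type. It is \emph{incentive-compatible} if no type can obtain higher utility by taking another type's contract and playing any action. $\ODetMenu$ is the largest average profit of such a menu.

\paragraph{Linear contracts}
The linear contract $\alpha\ge0$ pays $x_j=\alpha r_j$, and $\OLinear$ is the largest profit of one such contract. A \emph{menu of randomized linear contracts} assigns to each type a distribution over $\alpha$. The agent reports a type, sees the $\alpha$ drawn from its distribution, and then acts. $\ORndMenuLinear$ is the largest profit of such a menu in which truthful reporting maximizes every type's expected utility.

\subsection{Known upper bounds}\label{sec:upper}

\citet{gsw21} show that the expected optimal welfare is at most $O(n\log T)\cdot\OLinear$ when the prior is uniform, and at most $O(nT)\cdot\OLinear$ for any prior. No menu earns more than the optimal welfare, so the same bounds apply to the ratio $\ODetMenu/\OSingle$. We quote them only to show that our results are tight.

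\section{Gaps between menus and single contracts}\label{sec:gap}

\subsection{\texorpdfstring{$\Omega(n\log T)$}{Omega(n log T)}-gap with four outcomes}

\begin{theorem}\label{thm:main}
For all $n,T\ge2$, there is a principal-agent problem with $T$ equally likely types, $n$ non-null actions and four outcomes such that
\[
\ODetMenu\ \ge\ \frac{(n-1)H_{\lfloor T/2\rfloor}}{12}\cdot\OSingle.
\]
The bound is achieved by a menu that has two distinct contracts and positive profit.
\end{theorem}

\paragraph{Construction of the instance}
Let $N=n-1$ and $K=\lfloor T/2\rfloor$, and let $v_k=1/k$ for $k=1,\dots,K$. (The analysis uses only that $0<v_k\le1/k$.) Number the non-null actions $0,1,\dots,N$. Note that action $0$ is not the null action. Set
\[
c_0=0,\qquad c_i=(2K)^i\ \ (i\ge1),\qquad R_{k,i}=c_i+iv_k,\qquad W_k=Nv_k,\qquad M=3c_N.
\]
Since $iv_k\le i\le c_i$, we have $R_{k,i}\le2c_i$ and $W_k\le c_N$.

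For each $k$ there are two types, \emph{worker} $k$ and \emph{free rider} $k$, whose outcome probabilities are given in Table~\ref{tab:instance}. By the bounds just noted, these are valid distributions. For both types, action $i$ has expected reward $R_{k,i}$ and welfare $iv_k\le W_k$, and the probability of the null outcome decreases with $i$.

If $T$ is odd, we add one type that always produces the null outcome. He yields at most zero profit under any contract and exactly zero under both contracts of our menu, so we ignore him.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
 & \textbf{Outcome} $0$ & \textbf{Outcome} $1$ & \textbf{Outcome} $2$ & \textbf{Outcome} $3$\\
 & Reward $0$ & Reward $M$ & Reward $M$ & Reward $0$\\
\midrule
Worker $k$ & $1-(R_{k,i}+c_i)/M$ & $R_{k,i}/M$ & $0$ & $c_i/M$\\
Free rider $k$ & $1-(R_{k,i}+W_k)/M$ & $0$ & $R_{k,i}/M$ & $W_k/M$\\
\bottomrule
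\end{tabular}
\caption{Outcome probabilities under action $i\in\{0,\dots,N\}$, which costs $c_i$.}
\label{tab:instance}
\end{table}

\paragraph{High-level idea}
Costs grow so quickly that sharing the reward extracts only $O(1)$ in total, although the workers' total welfare is $\sum_kW_k=NH_K$. Outcome $3$ gives the principal a better tool, since paying $sM$ on it refunds an $s$ fraction of a worker's cost. This saves her at most $sW_k$ on worker $k$, but it also hands $sW_k$ to free rider $k$. A single contract therefore gains nothing from outcome $3$. A menu can refund the workers in full and send the free riders to a second contract, on which the principal breaks even.

\medskip
The lemma below bounds what reward sharing can extract. Its hypothesis says that, under the linear contract $\alpha$, each chosen action is at least as good for the agent as the action just below it.

\begin{lemma}\label{lem:ladder}
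Let $\alpha\ge0$ and $i_1,\dots,i_K\in\{0,\dots,N\}$. Suppose that
\begin{equation}\label{eq:step}
\alpha\,(R_{k,i}-R_{k,i-1})\ \ge\ c_i-c_{i-1}\qquad\text{whenever } i=i_k\ge1.
\end{equation}
Then $\sum_{k=1}^K(1-\alpha)R_{k,i_k}\le6$.
\end{lemma}

\begin{proof}
Let $j=\max_ki_k$. We may assume $\alpha<1$ and $j\ge1$, as otherwise no term is positive. Put $\rho=(1-\alpha)c_j>0$. If $i_k=j$, then $R_{k,j}-R_{k,j-1}=c_j-c_{j-1}+v_k\ge c_j/2$, and \eqref{eq:step} gives
\[
\frac{\rho}{2}\ \le\ (1-\alpha)(R_{k,j}-R_{k,j-1})\ \le\ v_k\ \le\ \frac1k.
\]
Hence at most $2/\rho$ indices $k$ have $i_k=j$, and since at least one does, $\rho\le2$. As $R_{k,i}\le2c_i$, each of these indices contributes at most $2\rho$ to the sum. Every other index contributes at most $2(1-\alpha)c_{j-1}\le\rho/K\le2/K$. The sum is therefore at most $4+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Soundness.} Write an arbitrary contract as $\bm{x}=(x_0,aM,bM,sM)$ with $x_0,a,b,s\ge0$. Given $k$ and $i\ge1$, let $\Delta R=R_{k,i}-R_{k,i-1}$ and $\Delta c=c_i-c_{i-1}$, so that $\Delta c\le\Delta R$. A type that plays $i\ge1$ must gain at least $\Delta c$ in expected payment by moving from $i-1$ to $i$. This move makes the null outcome less likely, so $x_0$ adds nothing to the gain.

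Suppose worker $k$ plays $i=i_k$, where we treat the null action as action $0$ (for him the two are identical). If $i\ge1$, then $\Delta c\le a\,\Delta R+s\,\Delta c\le(a+s)\Delta R$, which is \eqref{eq:step} with $\alpha=a+s$. The profit from him is at most
\[
(1-a)R_{k,i}-sc_i\ =\ (1-a-s)R_{k,i}+s\,iv_k\ \le\ (1-a-s)R_{k,i}+sW_k.
\]
By Lemma~\ref{lem:ladder}, the profits from the workers sum to at most $6+s\sum_kW_k$.

Now suppose free rider $k$ plays $i=i'_k$. If $i\ge1$, then $\Delta c\le b\,\Delta R$, which is \eqref{eq:step} with $\alpha=b$. The profit from him is at most
\[
(1-b)R_{k,i}-sW_k.
\]
If he plays the null action, this bound still holds with $i'_k=0$: he must be paid at least what the equally cheap action $0$ would pay him, and that is at least $sW_k$. By Lemma~\ref{lem:ladder}, the profits from the free riders sum to at most $6-s\sum_kW_k$.

Adding the two sums gives $\OSingle\le12/T$.

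\medskip
\textbf{Completeness.} Assign $(0,0,0,M)$ to the workers and $(0,0,M,0)$ to the free riders.

The first contract refunds a worker's cost exactly, and the second pays him nothing. His best utility is $0$ under either. Under the first he is indifferent among all actions, so he plays $N$ and the principal earns $W_k$ from worker $k$.

Free rider $k$ has best utility $W_k$ under either contract, by playing $0$ under the first or $N$ under the second. The second pays him his entire reward, so the principal earns $0$ from him.

The menu is thus incentive-compatible, and $\ODetMenu\ge\frac1T\sum_kW_k=NH_K/T$.
\end{proof}

\begin{remark}
The gap does not depend on tie-breaking. The soundness argument applies to any best responses. In the menu, replace the workers' contract by $(0,\epsilon M,0,(1-\epsilon)M)$ for some $0<\epsilon<1$. Then every worker and free rider strictly prefers his own contract and action $N$, and the profit falls only by a factor $1-\epsilon$.
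\end{remark}

\subsection{\texorpdfstring{$\Omega(nT)$}{Omega(nT)}-gap with a non-uniform prior}

Rounding the $v_k$ down to powers of two makes most of the types identical. Merging them gives the following bound, which is tight by Section~\ref{sec:upper}. The calculation is in Appendix~\ref{apx:nonuniform}.

\begin{corollary}\label{cor:nonuniform}
For all $n,T\ge2$, there is a principal-agent problem with $T$ types, $n$ non-null actions and four outcomes such that $\ODetMenu\ge\frac{(n-1)T}{48}\cdot\OSingle$.
\end{corollary}

\section{Menus of randomized linear contracts}\label{sec:rlc}

We keep the menu that \citet{gswz23} use for this separation, in which each type receives a fair coin flip between two linear contracts and the pairs of contracts are nested. The simplification is that each type needs only two useful actions.

\begin{theorem}\label{thm:rlc}
For every $T\ge1$, there is a principal-agent problem with $T$ equally likely types, $2T$ non-null actions and two outcomes such that
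\[
\ORndMenuLinear\ \ge\ \frac{T}{8}\cdot\OLinear.
\]
\end{theorem}

\begin{proof}
Let $A_t=2^t$ and $B_t=2^{2T+2-t}$, so that $A_1<\dots<A_T<B_T<\dots<B_1$ and $B_t\ge4A_t$. The non-null outcome has reward $B_1$. For each $t$ there are two actions, with costs $A_t-2$ and $B_t-4$. For type $t$ they produce the non-null outcome with probabilities $A_t/B_1$ and $B_t/B_1$ respectively. For all other types they produce the null outcome. Under the linear contract $\alpha=1-p$, these actions yield profits $pA_t$ and $pB_t$ from type $t$, and his best utility is
\[
U_t(p)=\max\{0,\ 2-pA_t,\ 4-pB_t\}.
\]

\textbf{Soundness.} Fix $p$. If type $t$ yields positive profit, that profit is $pA_t$ or $pB_t$, and it is at most $4$ because his utility is non-negative. The positive profits are thus distinct numbers of the form $p2^j$, each at most $4$. They sum to at most $8$, so $\OLinear\le8/T$.

\medskip
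\textbf{Completeness.} Offer type $t$ a fair coin flip between $p=1/A_t$ and $p=1/B_t$. In the first case he plays his first action and has utility $1$. In the second he plays his second action and has utility $3$. His expected utility is $2$, and the profit is $1$ in both cases.

If he reports $t'<t$, one draw has $p\ge2/A_t$ and gives him utility $0$, while the other gives at most $4$. If he reports $t'>t$, both draws have $p\ge2/B_t$ and give at most $2$. Neither lie helps, so $\ORndMenuLinear\ge1$.
\end{proof}

With two outcomes, $\ODetMenu=\OLinear$ \citep[Lemma 7]{gsw21}. So, as in \citet[Corollary 1.4]{gswz23}, this instance also separates randomized menus from deterministic menus by a factor $\Omega(T)$. If costs may depend on the type, we can delete each type's useless actions, and the $\Omega(T)$ gap holds with just two non-null actions per type.

\appendix
\section{Omitted proofs}

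\subsection{Proof of Corollary~\ref{cor:nonuniform}}\label{apx:nonuniform}

\begin{proof}
Let $d=\lfloor T/2\rfloor$. Build the instance of Theorem~\ref{thm:main} with $K=2^{d-1}$ pairs, adding the extra type if $T$ is odd, and use $v_k=2^{-\lceil\log_2k\rceil}\le1/k$. The proof of the theorem applies unchanged and gives a gap of at least $\frac{n-1}{12}\sum_kv_k$.

We have $v_1=1$, and for each $\ell=1,\dots,d-1$ there are $2^{\ell-1}$ indices with $v_k=2^{-\ell}$. Hence $\sum_kv_k=(d+1)/2\ge T/4$, and the $v_k$ take exactly $d$ distinct values. Now merge identical types, adding their probabilities. This leaves exactly $T$ types. It changes neither the profit of any single contract nor the profit and incentive-compatibility of our menu, which gives identical types the same contract.
\end{proof}

\end{document}
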